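\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\u}{\mathbf{u}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
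\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\rig}{\mathsf{rig}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title{Tight Bounds for Testing Matrix Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors and over every field $\F$, how many entries of $\A\in\F^{n\times n}$ must be read to decide whether $\A$ has rank at most $d$ or is $\epsilon$-far from every such matrix. For small $\epsilon$ and $n\gtrsim d/\epsilon$, the \emph{non-adaptive} query complexity is
\[
\Theta\left(\frac{d^2}{\epsilon}\log\frac1\epsilon\right).
\]
This improves both the upper bound $\cO(\frac{d^2}{\epsilon}\log^4\frac1\epsilon\,(\log d+\log\log\frac1\epsilon)^2)$ and the lower bound $\Omega(d^2/\epsilon)$ of Balcan, Li, Woodruff and Zhang (SODA '19). We also prove an $\Omega(d^2/\epsilon)$ lower bound for \emph{adaptive} testers, which matches the algorithm of Li, Wang and Woodruff (KDD '14). Adaptivity therefore saves a factor of $\Theta(\log(1/\epsilon))$. The upper bounds have one-sided error, and the lower bounds allow two-sided error.

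We then obtain the optimal dependence on the error probability $\delta$: for $n\ge(d+\log(1/\delta))/\epsilon$, the factor $d^2$ becomes $d(d+\log(1/\delta))$ in both models. For one-sided testers with constant error we determine both complexities for all values of $n$, $d$ and $\epsilon$.
\end{abstract}

\section{Introduction}

The rank is the most basic measure of the dimensionality of a data matrix, and many methods in numerical linear algebra and machine learning are useful only when it is small. Property testing asks whether this can be checked from a few entries. Given query access to $\A\in\F^{n\times n}$, a tester must distinguish $\rank(\A)\le d$ from the case that $\A$ is \emph{$\epsilon$-far from rank $d$}, that is, differs in at least $\epsilon n^2$ entries from every matrix of rank at most $d$. The tester is \emph{non-adaptive} if it selects all its queries before seeing an answer, and \emph{one-sided} if it never errs when $\rank(\A)\le d$.

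Krauthgamer and Sasson~\cite{KS03} solved the problem with $\cO(d^2/\epsilon^2)$ non-adaptive queries. Li, Wang and Woodruff~\cite{LWW14} used $\cO(d^2/\epsilon)$ adaptive queries. Balcan, Li, Woodruff and Zhang~\cite{BLWZ19} came within polylogarithmic factors of $d^2/\epsilon$ without adaptivity, and theirs is the best non-adaptive bound recorded in the recent survey~\cite{Par26}. These works leave open which logarithmic factors are necessary, and whether adaptive testers can go below $d^2/\epsilon$.

\subsection{Problem Setup, Related Work, and Our Results}

We answer both questions; see Table~\ref{tab:results}. All implied constants in this paper are absolute. In particular, they do not depend on the field.

\begin{table}[ht]
\caption{Query complexity of rank testing with constant error, for small $\epsilon$ and $n\gtrsim d/\epsilon$.}
\label{tab:results}
\centering\small
\renewcommand{\arraystretch}{1.4}
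\begin{tabular}{l||c|c}
\hline
 & Non-adaptive & Adaptive\\
\hline\hline
Previous upper bound & $\cO(\frac{d^2}{\epsilon}\log^4\frac1\epsilon\,(\log d+\log\log\frac1\epsilon)^2)$ \cite{BLWZ19} & $\cO(d^2/\epsilon)$ \cite{LWW14}\\
\hline
Previous lower bounds & $\Omega(d^2/\epsilon)$ over $\mathbb R$ and finite fields \cite{BLWZ19} & $\Omega(d/\epsilon)$ in a row model \cite{LWW14}\\
 & $\Omega(\frac1\epsilon\log\frac1\epsilon)$ for constant $d$ \cite{LWW14} & \\
\hline
This paper (all fields) & $\Theta(\frac{d^2}{\epsilon}\log\frac1\epsilon)$ & $\Theta(d^2/\epsilon)$\\
\hline
\end{tabular}
\end{table}

\runin{Non-Adaptive Rank Testing.}
Our main result is that one factor of $\log(1/\epsilon)$ is both necessary and sufficient, and that no factor of $\log d$ is needed.

\runin{Theorems \ref{thm:upper} and \ref{thm:lower}} (Informal)\textbf{.}
\emph{Let $\epsilon$ be below an absolute constant and $n\ge(d+\log(1/\delta))/\epsilon$. Over any field, the non-adaptive query complexity of rank testing with error probability $\delta\le1/3$, one-sided or two-sided, is}
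\[
\Theta\left(\frac{d\,(d+\log(1/\delta))}{\epsilon}\,\log\frac1\epsilon\right).
\]

\runin{Adaptive Rank Testing.}
We show that the adaptive algorithm of~\cite{LWW14} is optimal in the same range.

\runin{Theorems \ref{thm:adaptive-upper} and \ref{thm:adaptive-lower}} (Informal)\textbf{.}
\emph{Under the same assumptions, the adaptive query complexity, one-sided or two-sided, is $\Theta(d(d+\log(1/\delta))/\epsilon)$.}

\runin{The Whole Range of Parameters.}
The problem as posed in~\cite{BLWZ19} asks for a one-sided tester with constant error. For this version we need no assumption on the parameters. Define
\begin{equation}\label{eq:phi}
\rho=\min\left\{\frac1\epsilon,\frac{\epsilon n^2}{d^2}\right\},\qquad
\Phi=\min\left\{n^2,\ \frac{d^2}{\epsilon}\log(2+\rho)\right\},\qquad
\Psi=\min\left\{n^2,\ \frac{d^2}{\epsilon},\ dn+\frac d\epsilon\right\}.
\end{equation}

\runin{Theorems \ref{thm:all} and \ref{thm:adaptive-all}} (Informal)\textbf{.}
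\emph{Unless the problem is trivial because no matrix is $\epsilon$-far from rank $d$, the one-sided query complexity is $\Theta(\Phi)$ for non-adaptive testers and $\Theta(\Psi)$ for adaptive testers.}

\medskip
So for small matrices adaptivity can save a polynomial factor. At $d=\sqrt n$ and $\epsilon=1/n$, the two complexities are $\Theta(n^2)$ and $\Theta(n^{3/2})$.

The lower bound $\Omega(\Phi)$ also holds for two-sided testers whenever some matrix is $\epsilon$-far from rank $2d$, for instance whenever $\epsilon\le1/4$ and $d\le n/200$. We do not determine the two-sided adaptive complexity in the whole range, nor the dependence on $\delta$ when $n<(d+\log(1/\delta))/\epsilon$.

\subsection{Our Techniques}

Our tester reads the entries under a hyperbola in a random submatrix. This is a variant of the staircase of nested blocks introduced in~\cite{LWW14} for $d=1$ and used in~\cite{BLWZ19} for all $d$. The improvement comes from the analysis. The rebasing argument of~\cite{BLWZ19} moves a full-rank submatrix through the staircase in up to about $d\log(1/\epsilon)$ steps, and pays for new rows and columns at every step. We pay only for the at most $d$ pivots of one Gaussian elimination.

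\runin{Elimination as a Compression Scheme.}
If one always pivots on the lexicographically first nonzero entry, elimination on a staircase never needs an entry outside it. This is closely related to minimal rank completions of triangular patterns~\cite{Woe89} and to the rank profile matrix~\cite{DPS15}. The point for us is that discarding rows and columns that contain no pivot does not change the run. We may therefore use the union bound over groups of samples that Bousquet, Hanneke, Moran and Zhivotovskiy~\cite{BHMZ20} devised for stable compression schemes. It reduces the analysis to the case $d=0$. There we show that the hyperbola $ij\le N$ misses a set of density $\epsilon$ with probability at most $1/(\epsilon N)$. This avoids the logarithmic loss incurred by selecting one level set of row densities.

\runin{Hiding a Rigid Block in a Linear Space.}
For the lower bounds we plant a rigid block of area $\Theta(\epsilon n^2)$, as in~\cite{BLWZ19}, and add a random element of a linear space of low-rank matrices. Adding a random codeword is the device of Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR05} for linear properties. Invariant means let us use it over infinite fields too. We design the space so that a tester learns nothing about the block unless it examines $\Omega(d)$ of its rows in depth.

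A non-adaptive tester must do this for about $\log(1/\epsilon)$ shapes of the block, and each row is useful for only a constant number of shapes. The same averaging over shapes appears in Bshouty's recent one-sided lower bound $\Omega(d^{3/2}\log(1/\epsilon)/\epsilon)$ for the binary rank~\cite{Bsh26}. Against adaptive testers we build the space from a code of length $\cO(d)$ and dual distance $\Omega(d)$. It then takes $\Omega(d)$ queries to learn whether a given row belongs to the block.

\section{Preliminaries}

Matrices and vectors are written in bold, $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. We write $\|\A\|_0$ for the number of nonzero entries, and $\langle\u,\v\rangle=\sum_i u_iv_i$. The field $\F$ is arbitrary, and $\epsilon_0=2^{-16}$ throughout. The \emph{rigidity} of $\A$ is
\[
\rig_r(\A)=\min\{\|\A-\L\|_0:\rank(\L)\le r\}.
\]
It is at least the sum of the rigidities of any submatrices of $\A$ that share no entry. An $n\times n$ matrix is $\epsilon$-far from rank $r$ if $\rig_r(\A)\ge\epsilon n^2$.

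If $\M_{x,y}\neq0$, \emph{pivoting} at $(x,y)$ replaces $\M$ by $\M-\M_{:,y}\M_{x,:}/\M_{x,y}$. This subtracts a matrix of rank one. It also lowers the rank, because the new columns lie in the old column space and, unlike $\M_{:,y}$, vanish in coordinate $x$. Hence the \emph{residual} $\A'$ obtained from $\A$ by $r$ pivots satisfies
\begin{equation}\label{eq:residual}
r\le\rank(\A)\qquad\text{and}\qquad\|\A'\|_0\ge\rig_r(\A).
\end{equation}

If $\cH\subseteq[n]$ has size at most $n/4$ and $\cR$ is a uniformly random subset of $[n]$ of size $s\le n/2$, then
\begin{equation}\label{eq:miss}
\Pr[\cR\cap\cH=\emptyset]=\prod_{i=0}^{s-1}\left(1-\frac{|\cH|}{n-i}\right)\ge\left(1-\frac{2|\cH|}{n}\right)^s\ge2^{-4s|\cH|/n}.
\end{equation}

The lower bounds use two known results. The \emph{zero-pattern} of a sequence of polynomials at a point is the set of indices of those that vanish there.

\begin{theorem}[\cite{RBG01}]\label{thm:rbg}
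Let $D\ge2$ and $M\ge v$. Over any field, a sequence of $M$ polynomials of degree at most $D$ in $v$ variables has at most $\binom{MD}{v}$ zero-patterns.
\end{theorem}

\begin{theorem}[von Neumann; see \cite{Gre69}]\label{thm:mean}
Every abelian group $\Gamma$ has an \emph{invariant mean}: a linear functional $\bbM$ on the bounded functions $f:\Gamma\to\mathbb R$ such that $\inf f\le\bbM_g f(g)\le\sup f$ and $\bbM_g f(g+h)=\bbM_g f(g)$ for all $h\in\Gamma$.
\end{theorem}

For a finite group, $\bbM$ is the uniform average.

\section{Non-Adaptive Rank Testing}

\begin{problem}[Rank Testing with Parameters $(n,d,\epsilon)$]\label{prob:rank}
Let $n,d\ge1$ be integers and $0<\epsilon\le1$. A matrix $\A\in\F^{n\times n}$ is promised to satisfy one of the following:
\begin{itemize}
\item[$\mathsf{H0.}$] $\rank(\A)\le d$;
\item[$\mathsf{H1.}$] $\A$ is $\epsilon$-far from rank $d$.
\end{itemize}
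A tester with error $\delta\in(0,1/3]$ accepts in case $\mathsf{H0}$ and rejects in case $\mathsf{H1}$, each with probability at least $1-\delta$. It is one-sided if it accepts with probability $1$ in case $\mathsf{H0}$. Its query complexity is the largest number of distinct entries that it reads.
\end{problem}

Unless we say otherwise, testers may have two-sided error. A tester for $\epsilon$ is also a tester for every $\epsilon'\ge\epsilon$.

\subsection{Positive Results}

Our tester is Algorithm~\ref{alg:main}. Cells $(i,j)$ are ordered lexicographically, first by $i$ and then by $j$. The pattern $\cQ$ is \emph{down-closed}: if $(i,j)\in\cQ$, $1\le i'\le i$ and $1\le j'\le j$, then $(i',j')\in\cQ$.

\begin{algorithm}[ht]
\caption{Non-adaptive rank testing by elimination under a hyperbola}
\label{alg:main}
\begin{algorithmic}[1]
\State Let $m=3d$, $N=\lceil27/\epsilon\rceil$ and $\cQ=\{(i,j)\in[mN]^2:\lceil i/m\rceil\cdot\lceil j/m\rceil\le N\}$.
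\State Draw $x_1,\dots,x_{mN},y_1,\dots,y_{mN}$ independently and uniformly from $[n]$.
\State Read $\B_{i,j}\gets\A_{x_i,y_j}$ for all $(i,j)\in\cQ$.
\For{$r=0,1,\dots,d$}
  \State If $\B$ vanishes on $\cQ$, \textbf{accept} and stop.
  \State Let $(i^*,j^*)$ be the first cell of $\cQ$ with $\B_{i^*,j^*}\ne0$.
  \State Simultaneously for all $(i,j)\in\cQ$ with $i\ge i^*$ and $j\ge j^*$, set $\B_{i,j}\gets\B_{i,j}-\B_{i,j^*}\B_{i^*,j}/\B_{i^*,j^*}$.
\EndFor
\State \textbf{Reject}.
\end{algorithmic}
\end{algorithm}

\subsubsection{Warm-Up: The Case of $d=0$}

We first show that a hyperbola finds a nonzero entry of a matrix that is far from zero.

\begin{lemma}\label{lem:hit}
Let $\cS\subseteq[n]^2$ with $|\cS|\ge\epsilon n^2$, and let $x_1,\dots,x_N,y_1,\dots,y_N$ be independent and uniform in $[n]$. Then
\[
\Pr\big[(x_i,y_j)\notin\cS\text{ for all $i,j$ with }ij\le N\big]\le\frac1{\epsilon N}.
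\]
\end{lemma}

\begin{proof}
Extend $(y_j)$ to an infinite i.i.d.\ sequence. Let $f(x)=|\{y:(x,y)\in\cS\}|/n$ and $\cX=\{x:f(x)>0\}$, so that $\mu:=\frac1n\sum_{x\in\cX}f(x)\ge\epsilon$. For $x\in\cX$, let $J(x)$ be the least $j$ with $(x,y_j)\in\cS$. This is a geometric variable with mean $1/f(x)$. Put
\[
W=\frac1n\sum_{x\in\cX}\frac1{J(x)}.
\]
By the Cauchy--Schwarz inequality, $\mu^2\le W\cdot\frac1n\sum_{x\in\cX}f(x)^2J(x)$. The last factor has expectation $\mu$, so $\bbE[1/W]\le1/\mu\le1/\epsilon$.

Now condition on $(y_j)$. The index $i$ yields a point of $\cS$ under the hyperbola exactly when $x_i\in\cX$ and $iJ(x_i)\le N$. These events are independent over $i\in[N]$, and their probabilities sum to
\[
\frac1n\sum_{x\in\cX}\left\lfloor\frac N{J(x)}\right\rfloor\ge NW-1.
\]
So none of them occurs with probability at most $e^{1-NW}\le1/(NW)$. Taking expectations completes the proof.
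\end{proof}

\subsubsection{Extension to General Rank $d$}

Fix the samples. For $\cP\subseteq\cQ$, define the \emph{ideal run on $\cP$}, which operates on the whole $n\times n$ matrix, as follows. Start from $\A^{(0)}=\A$. While some cell $(i,j)\in\cP$ has $\A^{(r)}_{x_i,y_j}\ne0$, choose the first such cell, and pivot at $(x_i,y_j)$ to obtain $\A^{(r+1)}$. The run terminates by~\eqref{eq:residual}.

\begin{lemma}\label{lem:ideal}
Let $\A^{(0)},\A^{(1)},\dots$ be the ideal run on $\cQ$.
\begin{itemize}
\item[(a)] After $r$ updates in Algorithm~\ref{alg:main}, $\B_{i,j}=\A^{(r)}_{x_i,y_j}$ for all $(i,j)\in\cQ$. Thus the algorithm accepts if and only if this run has at most $d$ pivots.
\item[(b)] If $\cP\subseteq\cQ$ contains all cells chosen by this run, then the ideal run on $\cP$ is identical to it.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We use induction on $r$. If the statement holds for $r$, both procedures choose the same cell $(i^*,j^*)$. For $(i,j)\in\cQ$, the ideal run subtracts
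\[
\A^{(r)}_{x_i,y_{j^*}}\,\A^{(r)}_{x_{i^*},y_j}\big/\A^{(r)}_{x_{i^*},y_{j^*}}
\]
from the entry $(x_i,y_j)$. If $i<i^*$, then $(i,j^*)$ lies in $\cQ$ and precedes $(i^*,j^*)$, so the first factor is zero. If $j<j^*$, then $(i^*,j)$ lies in $\cQ$ and precedes $(i^*,j^*)$, so the second factor is zero. Otherwise $i\ge i^*$ and $j\ge j^*$. Then $(i,j^*)$ and $(i^*,j)$ both lie in $\cQ$, and the algorithm subtracts the same quantity.

(b) At each step the first nonzero cell of $\cQ$ lies in $\cP$, so it is also the first nonzero cell of $\cP$. When the residual vanishes on $\cQ$, it vanishes on $\cP$.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $n,d,\epsilon$, Algorithm~\ref{alg:main} is a one-sided non-adaptive tester with error at most $4^{-d}$. It reads $\cO(\Phi)$ entries and performs $\cO(\frac{d^3}\epsilon\log\frac2\epsilon)$ field operations. Consequently, error $\delta$ can be achieved with $\cO(\frac{d(d+\log(1/\delta))}{\epsilon}\log\frac2\epsilon)$ non-adaptive queries.
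\end{theorem}

\begin{proof}
If $\rank(\A)\le d$, the ideal run has at most $d$ pivots by~\eqref{eq:residual}, so the algorithm accepts. Assume that $\A$ is $\epsilon$-far from rank $d$.

Split $[mN]$ into $m$ \emph{groups}, where group $g\in[m]$ consists of the indices $(a-1)m+g$ with $a\in[N]$. The cell $((a-1)m+g,(b-1)m+g)$ lies in $\cQ$ exactly when $ab\le N$. So each group carries a copy of the experiment in Lemma~\ref{lem:hit}, and these copies are independent.

For a set $\cT$ of $2d$ groups, let $\cQ_\cT$ consist of the cells of $\cQ$ whose two indices both belong to groups in $\cT$. Let $\A_\cT$ be the final residual of the ideal run on $\cQ_\cT$. Let $\cE_\cT$ be the event that this run has at most $d$ pivots and that $(\A_\cT)_{x_i,y_j}=0$ for all $(i,j)\in\cQ$.

If the algorithm accepts, the ideal run on $\cQ$ chooses at most $d$ cells. They involve at most $2d$ groups, so they all lie in some $\cQ_\cT$. By Lemma~\ref{lem:ideal}(b), $\cE_\cT$ holds.

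Now fix $\cT$ and condition on the samples whose indices belong to groups in $\cT$. This determines the run on $\cQ_\cT$. If it has more than $d$ pivots, $\cE_\cT$ fails. Otherwise $\|\A_\cT\|_0\ge\epsilon n^2$ by~\eqref{eq:residual}, and $\cE_\cT$ requires each of the $d$ remaining groups to miss the support of $\A_\cT$. By Lemma~\ref{lem:hit}, $\Pr[\cE_\cT]\le27^{-d}$. Hence
\[
\Pr[\text{accept}]\le\binom{3d}{2d}27^{-d}\le\left(\frac{27}4\right)^d27^{-d}=4^{-d}.
\]

It remains to count queries. Put $K=m^2N$, so that $d^2/\epsilon\le K=\cO(d^2/\epsilon)$. First,
\[
|\cQ|=m^2\sum_{a=1}^N\lfloor N/a\rfloor\le K(1+\ln N).
\]
Second, list the distinct sampled rows in order of first appearance, and likewise the columns. The $u$-th distinct row appears only at indices $i\ge u$, and every $(i,j)\in\cQ$ has $ij\le K$. So the number of distinct entries read is at most $|\{(u,v)\in[n]^2:uv\le K\}|$. This is at most $n^2\le K$ if $K\ge n^2$, and otherwise at most
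\[
\int_0^n\min\{n,K/u\}\,du=K\left(1+\ln\frac{n^2}K\right)\le K\left(1+\ln\frac{\epsilon n^2}{d^2}\right).
\]
Together with the trivial bound $n^2$, these estimates give $\cO(\Phi)$. Each update costs $\cO(|\cQ|)$ operations. For error $\delta$, make $\lceil\log(1/\delta)/(2d)\rceil$ independent repetitions and reject if any of them rejects.
\end{proof}

\subsection{Lower Bounds over Arbitrary Fields}

\subsubsection{Rigid Matrices and Hiding}

The following is a standard application of zero-patterns.

\begin{lemma}\label{lem:rigid}
If $s,t\ge200d$, there is a matrix $\G\in\{0,1\}^{s\times t}\subseteq\F^{s\times t}$ with $\rig_{2d}(\G)\ge st/4$.
\end{lemma}

\begin{proof}
The entries of a matrix of rank at most $2d$ are $st$ quadratic polynomials in $v=2d(s+t)\le st/50$ variables. By Theorem~\ref{thm:rbg}, such matrices have at most $(2est/v)^v\le(100e)^{st/50}<e^{st/8}$ different supports. By Hoeffding's inequality, the support of a uniformly random $0/1$ matrix is within Hamming distance $st/4$ of a given set with probability at most $e^{-st/8}$. So for some $\G$ this happens for none of these supports.
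\end{proof}

Consider any tester, adaptive or not. For $\cQ\subseteq[n]^2$, let $a_\cQ(\A)$ and $b_\cQ(\A)$ be the probabilities that on input $\A$ it reads exactly the set $\cQ$ and then accepts or rejects, respectively. Both depend only on the entries of $\A$ in $\cQ$.

\begin{definition}[Hiding]
Let $\cL$ be a linear space of $n\times n$ matrices of rank at most $d$, equipped with an invariant mean $\bbM$. The \emph{run on $\cL$} is the probability distribution on subsets of $[n]^2$ that gives $\cQ$ the mass $\bbM_{\L}[a_\cQ(\L)+b_\cQ(\L)]$. A matrix $\E$ is \emph{hidden} on $\cQ$ if some matrix in $\cL$ agrees with $\E$ on $\cQ$.
\end{definition}

The run is an ordinary distribution on a finite set. For a non-adaptive tester it is simply the distribution of the query set, whatever $\cL$ is.

\begin{lemma}\label{lem:mask}
If the tester has error $\delta$ and $\E$ is $\epsilon$-far from rank $2d$, then in the run on $\cL$ the matrix $\E$ is hidden with probability at most $2\delta$.
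\end{lemma}

\begin{proof}
If $\M\in\cL$ agrees with $\E$ on $\cQ$, then
\[
\bbM_\L\,a_\cQ(\L)=\bbM_\L\,a_\cQ(\L+\M)=\bbM_\L\,a_\cQ(\L+\E).
\]
The probability in question is therefore at most $\bbM_\L\sum_\cQ a_\cQ(\L+\E)+\bbM_\L\sum_\cQ b_\cQ(\L)$. Every $\L+\E$ is $\epsilon$-far from rank $d$, and every $\L$ has rank at most $d$. So both terms are at most $\delta$.
\end{proof}

We will use the familiar fact (cf.~\cite{Odl88}) that an $i$-dimensional subspace of $\F^k$ contains at most $2^i$ vectors of $\{0,1\}^k$. Indeed, its elements are determined by some $i$ of their coordinates.

\begin{lemma}\label{lem:dep}
Let $k\ge1$. The probability that $h$ i.i.d.\ uniform elements of $\{0,1\}^k\setminus\{\0\}$ are linearly dependent over $\F$ is at most $\min\{h/k,\ 3h(h-1)/k^2\}$.
\end{lemma}

\begin{proof}
The probability is zero if $h\le1$, and the bound is trivial if $h>k$. For $2\le h\le k$, the probability is at most $\sum_{i<h}(2^i-1)/(2^k-1)\le2^{h-k}$. In this range $2^h/h\le2^k/k$ and $2^h/h^2\le\frac98\cdot2^k/k^2$. Since $h^2\le2h(h-1)$, both bounds follow.
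\end{proof}

\subsubsection{A Block of a Given Shape}

Fix $s,t\in[n]$, and let $k=\lceil d/2\rceil$ and $k'=\lfloor d/2\rfloor$. Make the following independent uniform choices:
\begin{itemize}
\item sets $\cR,\cC\subseteq[n]$ of sizes $s$ and $t$;
\item vectors $\v_y\in\{0,1\}^k\setminus\{\0\}$ for $y\in\cC$;
\item if $k'\ge1$, vectors $\w_x\in\{0,1\}^{k'}\setminus\{\0\}$ for $x\in\cR$.
\end{itemize}
Set all other $\v_y$ and $\w_x$ to zero. Define the linear space
\begin{equation}\label{eq:space}
\cL=\Big\{\big(\langle\u_x,\v_y\rangle+\langle\w_x,\z_y\rangle\big)_{x,y\in[n]}\ :\ \u_1,\dots,\u_n\in\F^k,\ \z_1,\dots,\z_n\in\F^{k'}\Big\}.
\end{equation}
Its elements have rank at most $d$. Given $\cQ\subseteq[n]^2$, call a row $x\in[n]$ \emph{exposed} if the family $(\v_y:y\in\cC,\ (x,y)\in\cQ)$ is linearly dependent. Let $\cH$ be the set of exposed rows, and let $Z=|\cH\cap\cR|$. Note that $\cH$ is independent of $\cR$.

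\begin{lemma}\label{lem:shape}
Fix $\cQ$, and let $D_x$ be the number of its cells in row $x$. Let $\E$ be a matrix that is determined by $(\cR,\cC)$ and supported on $\cR\times\cC$.
\begin{itemize}
\item[(a)] $\displaystyle\bbE Z\le\frac sn\sum_{x\in[n]}\min\Big\{1,\Big(\frac{4tD_x}{dn}\Big)^2\Big\}$.
\item[(b)] If $Z=0$, then $\E$ is hidden on $\cQ$. Moreover, $\Pr[\E\text{ is not hidden on }\cQ]\le3\,\bbE Z/d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The number $h$ of $y\in\cC$ with $(x,y)\in\cQ$ satisfies $\bbE[h(h-1)]\le(tD_x/n)^2$. By Lemma~\ref{lem:dep} and $k\ge d/2$, row $x$ is exposed with probability at most $12(tD_x/(dn))^2$. Independently, it lies in $\cR$ with probability $s/n$.

(b) Suppose that the family $(\w_x:x\in\cH\cap\cR)$ is linearly independent, which includes the case $Z=0$. For $y\in\cC$, choose $\z_y$ with $\langle\w_x,\z_y\rangle=\E_{x,y}$ for all $x\in\cH\cap\cR$. For $y\notin\cC$, let $\z_y=\0$. Then $\E'=\E-(\langle\w_x,\z_y\rangle)_{x,y}$ is supported on $(\cR\setminus\cH)\times\cC$.

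A row $x\in\cR\setminus\cH$ is not exposed, so we can choose $\u_x$ with $\langle\u_x,\v_y\rangle=\E'_{x,y}$ for all $y\in\cC$ such that $(x,y)\in\cQ$. Let all other $\u_x$ be zero. Since $\v_y=\0$ outside $\cC$, the resulting element of $\cL$ agrees with $\E$ on $\cQ$.

Finally, condition on $\cR$, $\cC$ and $(\v_y)$. The family above is dependent with probability at most $Z/\max\{k',1\}\le3Z/d$. This follows from Lemma~\ref{lem:dep} if $k'\ge1$, and is trivial if $k'=0$.
\end{proof}

Taking the block to be the whole matrix already gives a bound of order $d^2$.

\begin{lemma}\label{lem:dsquare}
If some matrix is $\epsilon$-far from rank $d$, then every one-sided tester, adaptive or not, needs at least $d^2/12$ queries. If some matrix is $\epsilon$-far from rank $2d$, then every non-adaptive tester needs at least $d^2/36$ queries.
\end{lemma}

\begin{proof}
Let $\E$ be the far matrix, and take $s=t=n$. Since $\min\{1,z^2\}\le z$ for $z\ge0$, Lemma~\ref{lem:shape} shows that $\E$ fails to be hidden on a fixed $\cQ$ with probability at most $12|\cQ|/d^2$.

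For the first statement, choose $\cQ$ with $b_\cQ(\E)>0$. The tester is one-sided, so no matrix of rank at most $d$ agrees with $\E$ on $\cQ$. Hence $12|\cQ|/d^2\ge1$. For the second, Lemma~\ref{lem:mask} says that for every $\cL$, the matrix $\E$ is not hidden with probability at least $1/3$. Averaging over $\cL$ gives $12\,\bbE|\cQ|/d^2\ge1/3$.
\end{proof}

\subsubsection{Averaging over Shapes}

\begin{theorem}\label{thm:lower}
Consider a non-adaptive tester with error $\delta$ and query complexity $q$, and let $\rho$ be as in~\eqref{eq:phi}.
\begin{itemize}
\item[(a)] If $\rho\ge2^{16}$, then $q=\Omega(\frac{d^2}\epsilon\log\rho)$.
\item[(b)] If $\epsilon\le\epsilon_0$ and $n\ge(d+\log(1/\delta))/\epsilon$, then $q=\Omega(\frac{d(d+\log(1/\delta))}{\epsilon}\log\frac1\epsilon)$.
\end{itemize}
\end{theorem}

\begin{proof}
The assumptions of (b) imply $\rho=1/\epsilon\ge2^{16}$, so $\rho\ge2^{16}$ in both parts. Let $P$ be the power of two in $[4\epsilon n^2,8\epsilon n^2)$, and let $\alpha=\max\{200d,2P/n\}$. A \emph{shape} is a pair $(s,t)$ of powers of two in $[\alpha,P/\alpha]$ with $st=P$. Every shape has $200d\le s,t\le n/2$. Since
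\[
\frac P{\alpha^2}\ge\min\left\{\frac{\epsilon n^2}{10^4d^2},\frac1{32\epsilon}\right\}\ge2^{-14}\rho,
\]
the number $\Lambda$ of shapes is at least $\log\rho-15\ge\frac1{16}\log\rho$.

For each shape, draw the space~\eqref{eq:space} independently of the tester's query set $\cQ$. Let $\zeta_{s,t}=\bbE Z$, where the expectation is over both. We bound $\zeta_{s,t}$ from below for each shape, and from above on average.

\runin{Each shape needs exposed rows.}
Let $\E$ be the matrix of Lemma~\ref{lem:rigid} placed on $\cR\times\cC$, with zeros elsewhere. Then $\rig_{2d}(\E)\ge P/4\ge\epsilon n^2$. By Lemma~\ref{lem:mask}, $\E$ is hidden with probability at most $2\delta\le2/3$. Lemma~\ref{lem:shape}(b) now gives
\begin{equation}\label{eq:z1}
\zeta_{s,t}\ge d/9.
\end{equation}
It also gives $\Pr[Z=0]\le2\delta$. Suppose that $\zeta_{s,t}\le s/8$. We have $\bbE|\cH|=n\zeta_{s,t}/s$, so with probability at least $1/2$ it holds that $|\cH|\le2n\zeta_{s,t}/s\le n/4$. Then~\eqref{eq:miss} yields $2\delta\ge\frac12\cdot2^{-8\zeta_{s,t}}$. In all cases, therefore,
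\begin{equation}\label{eq:z2}
\zeta_{s,t}\ge\frac18\min\left\{s,\ \log\frac1{4\delta}\right\}.
\end{equation}

\runin{Each row serves few shapes.}
Fix $\cQ$ and a row $x$ with $D_x>0$, and put $\theta=4D_x/(dn)$. The contribution of $x$ to the bound in Lemma~\ref{lem:shape}(a) is
\[
\frac P{nt}\min\{1,(\theta t)^2\}=\frac{P\theta}n\min\left\{\frac1{\theta t},\ \theta t\right\}.
\]
As $t$ ranges over powers of two, the last minimum sums to at most $4$. So the total contribution of $x$ over all shapes is at most $4P\theta/n\le128\epsilon D_x/d$. Summing over $x$ and averaging over $\cQ$, we obtain
\begin{equation}\label{eq:z3}
\Lambda\cdot\min_{(s,t)}\zeta_{s,t}\le\frac{128\,\epsilon q}{d}.
\end{equation}

Part (a) follows from~\eqref{eq:z1} and~\eqref{eq:z3}. In part (b), every shape has $s\ge2P/n\ge8\epsilon n\ge\log(1/\delta)$. So~\eqref{eq:z1} and~\eqref{eq:z2} give $\zeta_{s,t}=\Omega(d+\log(1/\delta))$, and we conclude by~\eqref{eq:z3}.
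\end{proof}

\begin{theorem}\label{thm:all}
Let $\delta=1/3$. If some $n\times n$ matrix is $\epsilon$-far from rank $d$, the one-sided non-adaptive query complexity of Problem~\ref{prob:rank} is $\Theta(\Phi)$. If some matrix is $\epsilon$-far from rank $2d$, the two-sided non-adaptive query complexity is also $\Theta(\Phi)$.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. If $\epsilon>\epsilon_0$ or $d>\epsilon_0n$, then $\Phi=\cO(d^2)$ and Lemma~\ref{lem:dsquare} applies. If $\rho\ge2^{16}$, Theorem~\ref{thm:lower}(a) applies.

In the remaining case $\epsilon\le\epsilon_0$, $d\le\epsilon_0n$ and $\epsilon n^2/d^2<2^{16}$. Then $\epsilon'=2^{16}d^2/n^2$ lies in $(\epsilon,\epsilon_0]$, and the value of $\rho$ for $\epsilon'$ is $2^{16}$. Applying Theorem~\ref{thm:lower}(a) to $\epsilon'$ gives $\Omega(d^2/\epsilon')=\Omega(n^2)$ queries.
\end{proof}

\section{Adaptive Rank Testing}

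\subsection{Upper Bounds}

The next tester is essentially that of~\cite{LWW14}. We include the analysis to record its dependence on $\delta$ and $n$.

\begin{theorem}\label{thm:adaptive-upper}
Let $M=\lceil8(d+\ln(1/\delta))/\epsilon\rceil$. There is a one-sided adaptive tester with error $\delta$ that reads at most $\min\{(2d+1)M,\ 2dn+M\}$ entries.
\end{theorem}

\begin{proof}
Draw $M$ independent uniform cells $(x,y)$, one at a time. For each, compute the entry $(x,y)$ of the current residual, and pivot there if it is nonzero. Reject at the $(d+1)$-st pivot, and accept if it never occurs.

Pivoting commutes with restriction to a submatrix that contains the pivot. So the residual entry is determined by the submatrix of $\A$ formed by the pivot rows and columns together with row $x$ and column $y$. This costs at most $2d+1$ new queries. Apart from the $M$ sampled cells, every entry read lies in one of at most $d$ rows or $d$ columns.

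By~\eqref{eq:residual}, the tester is one-sided, and on a far input each sample is a pivot with conditional probability at least $\epsilon$ until the tester rejects. So it accepts a far input with probability at most $\Pr[\mathrm{Bin}(M,\epsilon)\le d]\le e^{-\epsilon M/8}\le\delta$, by the Chernoff bound.
\end{proof}

\subsection{Lower Bounds}

An adaptive tester could learn the random vectors $\v_y$ of~\eqref{eq:space} and look for short dependencies among them. We therefore replace them by a Gilbert--Varshamov code, whose vectors we repeat many times. Let
\[
t=200d,\qquad k=\max\{1,\lfloor d/2\rfloor\}\ge d/3,\qquad\kappa=\lfloor k/20\rfloor+1>d/60.
\]

\begin{lemma}\label{lem:gv}
There are $\v_1,\dots,\v_t\in\{0,1\}^k$, any $\kappa$ of which are linearly independent over $\F$.
\end{lemma}

\begin{proof}
Choose each vector outside the span of every $h=\kappa-1$ or fewer earlier ones. If $h=0$, only $\0$ is forbidden. Otherwise, since $h\le k/20$ and $t\le600k$, the number of forbidden $0/1$ vectors is at most $\binom th2^h\le(2et/h)^h\le(24000e)^{k/20}<2^k$.
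\end{proof}

\begin{theorem}\label{thm:adaptive-lower}
Let $\epsilon\le\epsilon_0$ and $n\ge(d+\log(1/\delta))/\epsilon$. Every tester with error $\delta$, adaptive or not, has query complexity $q=\Omega(d(d+\log(1/\delta))/\epsilon)$.
\end{theorem}

\begin{proof}
Give each column $y$ a \emph{type} $\tau(y)\in[t]$, so that each type is used at least $\lfloor n/t\rfloor\ge n/(2t)$ times. Call a row \emph{heavy} for a set of cells if the cells in that row involve more than $\kappa$ types. Let $\cH$ be the set of heavy rows for the query set $\cQ$, so that $|\cH|\le q/\kappa$. Lemma~\ref{lem:gv} has the following consequence.
\begin{itemize}
\item[$(*)$] If row $x$ is not heavy for $\cP\subseteq[n]^2$, then for every $\varphi:[t]\to\F$ there is $\u\in\F^k$ with $\langle\u,\v_{\tau(y)}\rangle=\varphi(\tau(y))$ for all $y$ such that $(x,y)\in\cP$.
\end{itemize}

\runin{Step 1: $q=\Omega(d\log(1/\delta)/\epsilon)$.}
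Consider the run on the space
\[
\cL_0=\big\{(\langle\u_x,\v_{\tau(y)}\rangle)_{x,y}:\u_1,\dots,\u_n\in\F^k\big\}.
\]
Let $s=\lceil200\epsilon n\rceil$, so that $\max\{200d,\log(1/\delta)\}\le s\le n/2$. Let $\G$ be the $s\times t$ matrix of Lemma~\ref{lem:rigid}. For a set $\cR$ of $s$ rows, index the rows of $\G$ by $\cR$. Let $\E_\cR$ have entries $\G_{x,\tau(y)}$ for $x\in\cR$, and zeros elsewhere. It contains $\lfloor n/t\rfloor$ disjoint copies of $\G$, so $\rig_{2d}(\E_\cR)\ge sn/8\ge\epsilon n^2$.

By $(*)$, $\E_\cR$ is hidden whenever $\cR\cap\cH=\emptyset$. The run on $\cL_0$ does not depend on $\cR$, so we may average Lemma~\ref{lem:mask} over a uniformly random $\cR$. By~\eqref{eq:miss}, either $q/\kappa>n/4$ or $2^{-4sq/(\kappa n)}\le2\delta$. In both cases
\[
q\ge\frac{\kappa n}{4s}\log\frac1{2\delta}=\Omega\left(\frac{d\log(1/\delta)}\epsilon\right).
\]
This proves the theorem when $d=1$.

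\runin{Step 2: $q=\Omega(d^2/\epsilon)$ for $d\ge2$.}
Now $2k\le d$. Let $\beta=64000\epsilon<1$. Give each row $x$ an independent \emph{label} $\ell(x)$, equal to $0$ with probability $1-\beta$ and otherwise uniform in $[t]$. Let $\cR=\{x:\ell(x)\ne0\}$ and $\v_0=\0$. For $\u=(\u_x)_{x\in[n]}$ and $\z=(\z_j)_{j\in[t]}$ with all components in $\F^k$, put
\[
\L_\ell(\u,\z)_{x,y}=\langle\u_x,\v_{\tau(y)}\rangle+\langle\v_{\ell(x)},\z_{\tau(y)}\rangle.
\]
For fixed $\ell$, these matrices form a linear space $\cL_\ell$ of matrices of rank at most $d$. Fix invariant means $\bbM_\u$ and $\bbM_\z$ on the two parameter groups, the same for all $\ell$. Then $f\mapsto\bbM_\z\bbM_\u f(\L_\ell(\u,\z))$ is an invariant mean on $\cL_\ell$. We draw $\ell$, and then draw $\cQ$ from the run on $\cL_\ell$ with this mean.

Let $\G$ now be the $t\times t$ matrix of Lemma~\ref{lem:rigid}. Let $\E_\ell$ have entries $\G_{\ell(x),\tau(y)}$ for $x\in\cR$, and zeros elsewhere. We make three claims.

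\smallskip
\emph{(i) With probability at least $0.9$, $\E_\ell$ is $\epsilon$-far from rank $2d$.}
Each nonzero label is used $\nu=\beta n/t\ge320$ times in expectation. Call it rare if it is used fewer than $\nu/2$ times. By Chebyshev's inequality this has probability at most $4/\nu\le1/80$. So with probability at least $0.9$, at most $t/8$ labels are rare. Deleting their rows from $\G$ leaves a matrix $\G'$ with $\rig_{2d}(\G')\ge t^2/4-t^2/8$. The matrix $\E_\ell$ contains at least $\frac\nu2\cdot\frac n{2t}$ disjoint copies of $\G'$. Hence $\rig_{2d}(\E_\ell)\ge\beta n^2/32\ge\epsilon n^2$.

\smallskip
\emph{(ii) If $|\cH\cap\cR|\le\kappa$, then $\E_\ell$ is hidden.}
The rows in $\cH\cap\cR$ carry at most $\kappa$ distinct labels. By Lemma~\ref{lem:gv}, we can choose $\z$ with $\langle\v_{\ell(x)},\z_j\rangle=\G_{\ell(x),j}$ for all $x\in\cH\cap\cR$ and $j\in[t]$. Then $\E_\ell-\L_\ell(\0,\z)$ vanishes on all heavy rows, and in each row its entries depend only on the column type. By $(*)$, it agrees on $\cQ$ with some $\L_\ell(\u,\0)$.

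\smallskip
\emph{(iii) For each row $x$, $\Pr[x\in\cH\mid\ell]$ does not depend on $\ell(x)$.}
Let $\cP$ be a set of cells for which $x$ is not heavy. Let $g_\cP(\A)$ be the probability that on input $\A$ some query makes $x$ heavy for the first time, and that the cells read before this query form exactly $\cP$. Then $g_\cP(\A)$ depends only on the entries of $\A$ in $\cP$, and
\[
\Pr[x\in\cH\mid\ell]=\sum_\cP\bbM_\z\bbM_\u\,g_\cP(\L_\ell(\u,\z)).
\]
Suppose that $\ell$ and $\ell'$ differ only at $x$, and fix $\cP$ and $\z$. The difference $\L_{\ell'}(\u,\z)-\L_\ell(\u,\z)$ does not depend on $\u$. It is supported on row $x$, where its entries depend only on the column type. By $(*)$, there is $\u^0$ such that $\L_{\ell'}(\u,\z)$ agrees on $\cP$ with $\L_\ell(\u+\u^0,\z)$ for every $\u$. By invariance, the inner means for $\ell$ and $\ell'$ are equal, which proves the claim.

\smallskip
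By (i), (ii) and Lemma~\ref{lem:mask}, $\Pr[|\cH\cap\cR|>\kappa]\ge0.9\cdot\frac13$. By (iii) and the independence of the labels, $\Pr[x\in\cH\cap\cR]=\beta\Pr[x\in\cH]$ for every $x$. Therefore
\[
0.3\kappa\le\bbE|\cH\cap\cR|=\beta\,\bbE|\cH|\le\beta q/\kappa,
\]
and $q\ge0.3\kappa^2/\beta=\Omega(d^2/\epsilon)$.
\end{proof}

\begin{theorem}\label{thm:adaptive-all}
Let $\delta=1/3$. If some $n\times n$ matrix is $\epsilon$-far from rank $d$, the one-sided adaptive query complexity of Problem~\ref{prob:rank} is $\Theta(\Psi)$.
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:adaptive-upper} and the trivial bound $n^2$. For the lower bound, consider a one-sided tester with query complexity $q$.

\runin{Case (i). $\epsilon>\epsilon_0$ or $d>\epsilon_0n/3$.}
Here $\Psi=\cO(d^2)$, and Lemma~\ref{lem:dsquare} applies.

\runin{Case (ii). $\epsilon_0/n\le\epsilon\le\epsilon_0$ and $d\le\epsilon_0n/3$.}
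Theorem~\ref{thm:adaptive-lower} applies to $\epsilon'=\max\{\epsilon,3d/n\}$ and gives $q=\Omega(\min\{d^2/\epsilon,dn\})$. This is $\Omega(\Psi)$, because $d/\epsilon=\cO(dn)$.

\runin{Case (iii). $\epsilon<\epsilon_0/n$ and $d\le\epsilon_0n/3$.}
Here $\Psi=\cO(\min\{n^2,d/\epsilon\})$. Let $w=d+\lceil\epsilon n^2\rceil\le2\epsilon_0n$. Let the entries of $\A$ be independent, equal to $1$ with probability $p=100w/n^2$ and to $0$ otherwise.

By Chebyshev's inequality, $\A$ has at least $50w$ ones except with probability $1/25$. The expected number of pairs of ones in a common row or column is at most $n^3p^2\le w/3$. So there are at most $20w$ such pairs, except with probability $1/60$. Thus with probability at least $0.9$, at least $w$ ones are alone in their row and column. In that event $\rank(\A)\ge w$, and so $\rig_d(\A)\ge w-d\ge\epsilon n^2$. Hence the tester rejects with probability at least $0.6$.

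A one-sided tester can reject only after reading more than $d$ ones, since otherwise filling the unread entries with zeros gives rank at most $d$. Each newly read entry equals $1$ with probability $p$, independently of the past. Therefore $pq\ge0.6d$, and $q=\Omega(dn^2/w)=\Omega(\min\{n^2,d/\epsilon\})$.
\end{proof}

\appendix
\section{Other Related Works}

\runin{Testing Other Notions of Rank.}
Parnas, Ron and Shraibman~\cite{PRS19} studied testing of the Boolean and binary rank. Polynomial query bounds for the binary rank were obtained recently by Parnas~\cite{Par26b} and Bshouty~\cite{Bsh26}. Bshouty's upper bound, like ours, reconstructs a global low-rank matrix from $\cO(d)$ sampled rows and columns. It reads a full submatrix and makes $\widetilde\cO(d^4/\epsilon^2)$ queries. These works do not give new bounds for the rank over a field.

\runin{Sample Compression in Property Testing.}
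Chen, Ferreira Pinto Jr., Harms, Patel and Servedio~\cite{CFHPS26} derive one-sided sample-based testers from stable compression schemes. Their samples are independent labelled points. In Algorithm~\ref{alg:main} the samples are rows and columns, and only a small part of their product is observed, which is why Lemmas~\ref{lem:hit} and~\ref{lem:ideal} are needed.

\end{document}
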